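# Hyperplane arrangements with regions of equal volume are Coxeter arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klivans and Swartz asked whether a real central hyperplane arrangement whose regions are all isometric must be a Coxeter arrangement. This was known up to dimension three. We prove it in every dimension, assuming only that all regions have the same solid angle. The proof shows that every non-Coxeter arrangement has a region whose mirror image in one of its walls is properly contained in the neighbouring region. It follows that the solid angle can be replaced by any nonconstant monotone rotation-invariant valuation. We also answer a question of Winter on zonotopes with identical vertex figures.

## 1. Introduction

An *arrangement* $\mathcal A$ is a nonempty finite set of linear hyperplanes in Euclidean space $\mathbb R^d$, $d\ge2$. Its *regions* are the connected components of the complement of $\bigcup\mathcal A$, and its *chambers* are their closures. Two regions are *adjacent across* $H$ if $H$ is the only hyperplane of $\mathcal A$ that separates them. The arrangement is *essential* if $\bigcap\mathcal A=\{0\}$. The *solid angle* $\omega(C)$ of a cone $C$ is the fraction of the unit sphere that it occupies.

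Let $s_H$ be the orthogonal reflection in $H$. We call $\mathcal A$ a *Coxeter arrangement* if $s_H\mathcal A=\mathcal A$ for all $H\in\mathcal A$. Equivalently, $\mathcal A$ is the set of mirrors of a finite reflection group. This group permutes the chambers transitively, and in the essential case the chambers are simplicial cones [Hum, Chapter 1].

### The problem and previous results

Drton and Klivans [DK] conjectured that the spherical intrinsic volumes of a chamber of a Coxeter arrangement are proportional to the absolute values of the coefficients of its characteristic polynomial. Klivans and Swartz [KS] proved that this holds for every arrangement after averaging over the chambers. It therefore holds for each chamber whenever the chambers are isometric. They posed the following problem.

> **Problem** ([KS, Problem 13]). Does there exist a real central hyperplane arrangement with all regions isometric that is not a Coxeter arrangement?

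The best previous results that I know of are these.

* Ehrenborg, Klivans and Reading [EKR, Theorem 1.2] showed that there is none in $\mathbb R^3$, by analysing tilings of the sphere by congruent triangles. They left higher dimensions open.
* Winter [Win] showed in all dimensions that an arrangement is Coxeter if its symmetry group is transitive on the regions. He deduced this from his theorem that vertex-transitive zonotopes are permutahedra of reflection groups. He restated the problem above and posed its analogue for zonotopes.

### New results

**Theorem 1.** *For an arrangement $\mathcal A$ in $\mathbb R^d$, the following are equivalent.*

1. *$\mathcal A$ is a Coxeter arrangement.*
2. *All regions of $\mathcal A$ are isometric.*
3. *All regions of $\mathcal A$ have the same solid angle.*

The implication (2)⇒(1) settles the Klivans–Swartz problem. To my knowledge, (3)⇒(1) is new even for $d=3$, where it says that great circles which cut the sphere into cells of equal area are the mirrors of a reflection group. No assumption is made on the shapes of the cells.

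Theorem 1 follows from a statement that involves no measure.

**Theorem 2 (folding).** *Let $\mathcal A$ be an arrangement.*

*(a) If $\mathcal A$ is not a Coxeter arrangement, then there are $H\in\mathcal A$ and regions $R,R'$, adjacent across $H$, with $s_HR\subsetneq R'$.*

*(b) For each $H\in\mathcal A$, we have $s_H\mathcal A\ne\mathcal A$ if and only if there are regions $R,R'$ with $s_HR\subsetneq R'$.*

Thus any orthogonally invariant quantity that is strictly monotone under inclusion is constant on the regions only if the arrangement is Coxeter. We apply this to valuations.

For a polyhedral cone $C$, the *spherical intrinsic volume* $v_k(C)$ is the probability that the point of $C$ nearest to a uniformly random unit vector lies in the relative interior of a $k$-dimensional face. For a nonzero pointed closed convex cone $C$, the *Grassmann angles* are
$$U_j(C)=\tfrac12\,\mathbb P\big(C\cap L\ne\{0\}\big),\qquad 0\le j\le d-1,$$
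where $L$ is a uniformly random linear subspace of dimension $d-j$. In particular $U_0=\frac12$.

Lotz [Lot, Corollary 1.2] proved that the monotone $SO(d)$-invariant real valuations on nonzero pointed closed convex cones are exactly the functions
$$\varphi=\sum_{j=0}^{d-1}a_jU_j,\qquad a_0\in\mathbb R,\quad a_1,\dots,a_{d-1}\ge0; \tag{1}$$
see also [Fu]. So the next theorem covers every nonconstant valuation of this kind.

**Theorem 3.** *Let $\mathcal A$ be an essential arrangement with $N$ chambers, and let $w_k$ be the absolute value of the coefficient of $t^k$ in its characteristic polynomial. Let $\varphi$ be as in (1), with $a_1,\dots,a_{d-1}$ not all zero. Then, with $C$ ranging over the chambers,*
$$\min_C\varphi(C)\ \le\ \frac1N\sum_{j=0}^{d-1}a_j\,(w_{j+1}+w_{j+3}+\cdots)\ \le\ \max_C\varphi(C),$$
*and each inequality is an equality if and only if $\mathcal A$ is a Coxeter arrangement.*

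*In particular, let $d\ge3$ and fix one index $k\in\{0,1,d-1,d\}$. Then $v_k(C)=w_k/N$ for every chamber $C$ if and only if $\mathcal A$ is a Coxeter arrangement.*

The inequalities follow directly from [KS]. What is new is the equality case, which gives a converse to the Drton–Klivans formula.

A *permutahedron* is a polytope $\operatorname{conv}(Wp)$, where $W$ is a finite reflection group and $p$ lies on none of its mirrors.

**Theorem 4.** *Let $g_1,\dots,g_n$ be nonzero, pairwise nonparallel vectors spanning $\mathbb R^d$, and let $Z=\sum_i[-g_i,g_i]$. The following are equivalent.*

1. *The tangent cones of $Z$ at its vertices are all congruent.*
2. *All vertices of $Z$ have the same interior solid angle.*
3. *All vertices of $Z$ have the same exterior solid angle.*
4. *The normalization $Z_0=\sum_i[-g_i/|g_i|,\ g_i/|g_i|]$ is a permutahedron.*

*Moreover, $Z$ itself is a permutahedron if and only if these conditions hold and the total length of the edges at a vertex is the same for all vertices.*

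The implication (1)⇒(4) answers the question in [Win]. The last assertion strengthens Winter's classification: vertex-transitivity is replaced by the constancy of two numbers.

### Method

The approach has a parallel in the fan valuations of Backman, Manecke and Sanyal [BMS], who do not consider this problem. They cut the fan of an arrangement along a hyperplane $H$ into two halves and the restriction $\mathcal A/H$. They also lift identities between volumes to identities between indicator functions. Adding the two halves gives a deletion–restriction formula, which determines the sum of an invariant valuation over all chambers.

To compare individual chambers, we make the same cut, reflect one half onto the other, and subtract. Each region $F$ of $\mathcal A/H$ has a region $R_F^+$ above it and a region $R_F^-$ below it. We find an $F$ for which
$$\mathbf 1_{R_F^-}-\mathbf 1_{s_HR_F^+}$$
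is nonnegative and not identically zero. The new ingredient is Lemma 6, which selects $F$ by inserting hyperplanes in order of increasing angle with $H$. The proof of Theorem 2 is self-contained.

## 2. Cutting along a hyperplane

Fix $H\in\mathcal A$ and a unit normal $e$ of $H$. Write points of $\mathbb R^d$ as $(x,t)=x+te$ with $x\in H$ and $t\in\mathbb R$. Then $s=s_H$ is the map $(x,t)\mapsto(x,-t)$.

A linear hyperplane $K\neq H$ is *vertical* if it contains $e$. In that case $sK=K$. Otherwise $K$ is *slanted*, and
$$K=K_q:=\{(x,t):t=\langle q,x\rangle\}$$
for a unique $q\in H\setminus\{0\}$. We have $sK_q=K_{-q}$ and $K_q\cap H=q^\perp$, where $q^\perp$ is taken inside $H$. The norm $|q|$ is the tangent of the acute angle between $K_q$ and $H$. Put
$$Q=\{q\in H\setminus\{0\}:K_q\in\mathcal A\}.$$
Then $s\mathcal A=\mathcal A$ if and only if $Q=-Q$.

The *restriction* of $\mathcal A$ to $H$ is $\mathcal A/H=\{K\cap H:K\in\mathcal A,\ K\ne H\}$. A region $F\subset H$ of $\mathcal A/H$ lies in a unique region $D_F$ of the deletion $\mathcal A\setminus\{H\}$. The sets
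$$R_F^{+}=D_F\cap\{t>0\},\qquad R_F^{-}=D_F\cap\{t<0\}$$
are regions of $\mathcal A$, adjacent across $H$. For $q\in Q$, the function $\langle q,x\rangle-t$ has constant sign on $D_F$. Hence
$$q\in Q\ \text{ and }\ \langle q,\cdot\rangle>0\text{ on }F\quad\Longrightarrow\quad\langle q,x\rangle>t\ \text{ for all }(x,t)\in R_F^+. \tag{2}$$

Call $q\in Q$ *shallow* if $|q|\le|p|$ for all $p\in Q\cap\mathbb Rq$. Call $H$ *balanced* if $-q\in Q$ for every shallow $q\in Q$. This property does not depend on the choice of $e$.

**Lemma 5.** *If every $H\in\mathcal A$ is balanced, then $\mathcal A$ is a Coxeter arrangement.*

*Proof.* As in [EKR, Lemma 2.5], we reduce to rank two. Let $X$ be the intersection of two distinct hyperplanes of $\mathcal A$. The hyperplanes of $\mathcal A$ containing $X$ meet the plane orthogonal to $X$ in $m\ge2$ lines, which cut it into $2m$ sectors. We claim that these sectors have equal angles.

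Otherwise two consecutive sectors have angles $\alpha<\beta$. Since $\alpha+\beta\le\pi$, we have $\alpha<\pi/2$. Let $H\in\mathcal A$ be the hyperplane through $X$ that contains their common ray. Measure angles of lines from this ray, modulo $\pi$, turning first through the sector of angle $\alpha$. The other $m-1$ lines then have angles in
$$[\alpha,\pi-\beta]\subset[\alpha,\pi-\alpha).$$

The line at angle $\alpha$ comes from a slanted hyperplane $K_q$ with $|q|=\tan\alpha$. The vectors of $Q\cap\mathbb Rq$ correspond to the slanted hyperplanes of $\mathcal A$ containing $X$. Their norms have the form $|\tan\theta|$ with $\theta\in[\alpha,\pi-\alpha)$, so $q$ is shallow. The hyperplane $K_{-q}$ has angle $\pi-\alpha$, so $-q\notin Q$. Thus $H$ is not balanced, a contradiction.

By the claim, reflection in any hyperplane of $\mathcal A$ containing $X$ permutes the hyperplanes of $\mathcal A$ containing $X$. For distinct $H,K\in\mathcal A$, taking $X=H\cap K$ gives $s_HK\in\mathcal A$. ∎

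## 3. The selection lemma

**Lemma 6.** *Let $P$ be a nonempty finite set of nonzero vectors in a Euclidean space $E$. There is a nonempty subset $I\subseteq P$ with the following properties.*

*(a) The open cone $\Omega=\{x\in E:\langle q,x\rangle>0\text{ for all }q\in I\}$ is nonempty.*

*(b) If $t>0$ and $\langle q,x\rangle>t$ for all $q\in I$, then $\langle p,x\rangle<-t$ for all $p\in P\setminus I$.*

*Proof.* List $P$ as $q_1,\dots,q_m$ with $|q_1|\le\dots\le|q_m|$. Start with $I=\varnothing$ and go through the list in order. Add $q_j$ to $I$ unless $-q_j$ is a nonnegative linear combination of the vectors already in $I$. In particular $q_1\in I$.

Suppose that $\sum_{q_i\in I}\mu_iq_i=0$, with all $\mu_i\ge0$ and not all zero. Let $j$ be the largest index with $\mu_j>0$. Then $-q_j$ is a nonnegative combination of earlier vectors of $I$, so $q_j$ would not have been added. This contradiction shows that $0\notin\operatorname{conv}I$. Strictly separating $0$ from $\operatorname{conv}I$ gives (a).

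Now let $q_j\notin I$. Then $-q_j=\sum_i\lambda_iq_i$ with $\lambda_i\ge0$, where the sum is over the indices $i<j$ with $q_i\in I$. By the choice of the order,
$$|q_j|\le\sum_i\lambda_i|q_i|\le|q_j|\sum_i\lambda_i.$$
So $\sum_i\lambda_i\ge1$. Under the hypothesis of (b),
$$-\langle q_j,x\rangle=\sum_i\lambda_i\langle q_i,x\rangle>t\sum_i\lambda_i\ge t. \qquad ∎$$

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 2(a)

By Lemma 5, some $H\in\mathcal A$ is not balanced. In the notation of Section 2, the set
$$P=\{q\in Q: q\text{ is shallow and }-q\notin Q\}$$
is nonempty. Two shallow vectors on the same line are equal or opposite, so the vectors of $P$ are pairwise nonparallel. Apply Lemma 6 in $E=H$ to obtain $I\subseteq P$ and $\Omega\subset H$.

**Step 1: choice of $F$.** The closure of $\Omega$ is a full-dimensional polyhedral cone in $H$, different from $H$. It therefore has a facet, which spans $q_0^\perp$ for some $q_0\in I$. Choose a point $x_0$ of this facet that lies in no hyperplane of $\mathcal A/H$ other than $q_0^\perp$. (If $d=2$, then $x_0=0$.)

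We have $\langle q,x_0\rangle>0$ for all $q\in I\setminus\{q_0\}$. So, for all sufficiently small $\varepsilon>0$, the points
$$x_\varepsilon=x_0+\varepsilon q_0$$
lie in $\Omega$ and in one fixed region $F$ of $\mathcal A/H$. Since $\Omega$ is cut out by hyperplanes of $\mathcal A/H$, we have $F\subseteq\Omega$.

**Step 2: $sR_F^+\subseteq R_F^-$.** Let $(x,t)\in R_F^+$. We claim that
$$|\langle q,x\rangle|>t\qquad\text{for every }q\in Q. \tag{3}$$
There are four cases.

* If $q\in I$, then $\langle q,x\rangle>t$ by (2), because $F\subseteq\Omega$.
* If $q\in P\setminus I$, then $\langle q,x\rangle<-t$ by the first case and Lemma 6(b).
* If $q$ is shallow and $q\notin P$, then $q$ and $-q$ both belong to $Q$. One of them is positive on $F$, and (2) applies to it.
* If $q$ is not shallow, then $q=\lambda p$ with $p$ shallow and $|\lambda|>1$. So (3) for $q$ follows from (3) for $p$.

By (3), the vertical segment from $(x,t)$ to $(x,-t)$ meets no slanted hyperplane of $\mathcal A$. It meets no vertical one either, since such a hyperplane would contain $(x,t)$. The segment therefore stays in $D_F$, and $(x,-t)\in R_F^-$.

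**Step 3: the inclusion is proper.** Put $t_\varepsilon=\langle q_0,x_\varepsilon\rangle=\varepsilon|q_0|^2$ and $y=(x_\varepsilon,-t_\varepsilon)$. Then $sy\in K_{q_0}$, so $y\notin sR_F^+$.

We show that $y\in R_F^-$ for small $\varepsilon$. It suffices to check that the vertical segment $J$ from $(x_\varepsilon,0)\in F$ to $y$ meets no hyperplane of $\mathcal A\setminus\{H\}$.

* A vertical hyperplane of $\mathcal A$ misses $(x_\varepsilon,0)$, and hence misses $J$.
* If $p\in Q\setminus\mathbb Rq_0$, then $(x_0,0)\notin K_p$. As $\varepsilon\to0$, the segment $J$ shrinks to $(x_0,0)$. So $K_p$ misses $J$ for small $\varepsilon$.
* If $p=\lambda q_0\in Q$, then $K_p$ meets the vertical line through $x_\varepsilon$ at height $\lambda t_\varepsilon$. This point lies on $J$ only if $-1\le\lambda\le0$. But $|\lambda|\ge1$ because $q_0$ is shallow, and $\lambda\ne-1$ because $-q_0\notin Q$.

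Thus $sR_F^+\subsetneq R_F^-$. ∎

### Proof of Theorem 2(b)

If $s\mathcal A=\mathcal A$, then $s$ permutes the regions, so no proper inclusion is possible.

Suppose that $s\mathcal A\ne\mathcal A$. Apply Lemma 6 to the nonempty set $P=\{q\in Q:-q\notin Q\}$, and put
$$T=\{(x,t):\ t>0,\ \langle q,x\rangle>t\text{ for all }q\in I\}.$$
This open cone is nonempty by Lemma 6(a). By Lemma 6(b), we have $|\langle q,x\rangle|>t$ on $T$ for all $q\in P$. Hence $T$ misses every hyperplane of
$$s\mathcal A\setminus\mathcal A=\{K_{-q}:q\in P\}.$$
It follows that every region of $\mathcal A$ contained in $T$ lies in a region of $s\mathcal A$.

Since $e\notin T$, the cone $T$ is not the whole halfspace $\{t>0\}$. Its closure therefore has a facet in some $K_{q_0}$ with $q_0\in I$. Choose a point $z$ in the relative interior of this facet, and an open ball $B$ centred at $z$, so that $B$ meets no hyperplane of $\mathcal A\cup s\mathcal A$ other than $K_{q_0}$.

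The half-ball $B\cap T$ lies in a region $R\subseteq T$ of $\mathcal A$, and $R$ lies in a region $S$ of $s\mathcal A$. Since $K_{q_0}\notin s\mathcal A$, the whole ball $B$ lies in $S$. Thus $z\in S\setminus R$. Now $R'=sS$ is a region of $\mathcal A$, and $sR\subsetneq R'$. ∎

### Proof of Theorem 1

The implications (1)⇒(2)⇒(3) are standard. Suppose that $\mathcal A$ is not Coxeter, and take $s_HR\subsetneq R'$ from Theorem 2(a). An open convex set is the interior of its closure, so $R'\setminus\overline{s_HR}$ is a nonempty open cone. Hence
$$\omega(R)=\omega(s_HR)<\omega(R'),$$
and (3) fails. ∎

## 5. Monotone valuations

We use two published identities. The first is the theorem of Klivans and Swartz [KS, Theorem 5], which is proved by deletion–restriction in [BMS]:
$$\sum_{C\text{ chamber}}v_k(C)=w_k\qquad(0\le k\le d). \tag{4}$$
The second is the conic Crofton formula [Sch, Theorem 4.3.5]. For a nonzero pointed cone $C$,
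$$U_j(C)=v_{j+1}(C)+v_{j+3}(C)+\cdots\qquad(0\le j\le d-1). \tag{5}$$
Terms with index greater than $d$ are zero.

**Lemma 7.** *Let $C\subsetneq C'$ be full-dimensional pointed closed convex cones in $\mathbb R^d$. Then $U_j(C)<U_j(C')$ for $1\le j\le d-1$.*

*Proof.* Choose $y\in(\operatorname{int}C')\setminus C$. By separation, there is a linear functional $f_1$ with $f_1\ge0$ on $C$ and $f_1(y)<0$. Since $C'$ is pointed, there is a linear functional $f_2$ that is positive on $C'\setminus\{0\}$. For a suitable $c>0$, the functional $f=f_1+cf_2$ vanishes at $y$. It is positive on $C\setminus\{0\}$.

Choose a subspace $L$ of dimension $d-j$ with $y\in L\subseteq\ker f$. Then $L\cap C=\{0\}$ and $L\cap\operatorname{int}C'\ne\varnothing$. Both conditions are open in the Grassmannian, so they hold together with positive probability. Every subspace that meets $C$ nontrivially also meets $C'$ nontrivially, and the lemma follows. ∎

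*Proof of Theorem 3.* The chambers are pointed because $\mathcal A$ is essential. By (4) and (5), the middle term in the theorem is the average of $\varphi$ over the chambers. So both inequalities hold, and each is an equality exactly when $\varphi$ is constant on the chambers.

The functions $U_j$ are $O(d)$-invariant. If $\mathcal A$ is Coxeter, then $\varphi$ is therefore constant on the chambers. Otherwise Theorem 2(a) gives chambers with $s_HC\subsetneq C'$, and Lemma 7 gives
$$\varphi(C)=\varphi(s_HC)<\varphi(C').$$

For the last assertion, (5) and $\sum_kv_k=1$ give
$$v_d=U_{d-1},\qquad v_{d-1}=U_{d-2},\qquad v_1=\tfrac12-U_2,\qquad v_0=\tfrac12-U_1.$$
When $d\ge3$, all the indices on the right lie in $\{1,\dots,d-1\}$, so the first part applies. ∎

For example, (5) shows that the statistical dimension $\sum_k kv_k$ equals $U_0+2(U_1+\dots+U_{d-1})$. So an essential arrangement whose chambers all have the same statistical dimension is Coxeter.

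## 6. Zonotopes

The last assertion of Theorem 4 needs a lemma about weights on mirrors. Its proof uses the same cut along $H$. This time we sum over all regions of $\mathcal A/H$ in a halfspace, so that the contributions of interior walls cancel. A *wall* of a region is a hyperplane spanned by a facet of its closure.

**Lemma 8.** *Let $\mathcal A$ be an essential Coxeter arrangement and let $\ell:\mathcal A\to\mathbb R$. Suppose that the sum of $\ell$ over the walls of a region is the same for all regions. Then $\ell(s_HK)=\ell(K)$ for all $H,K\in\mathcal A$.*

*Proof.* Fix $H$ and use the notation of Section 2. Let $X\in\mathcal A/H$, and let $\sigma$ be one of the two open halves of $H\setminus X$. Rotate $\sigma$ about $X$ into $\{t>0\}$, and let $K(\sigma)$ be the first hyperplane of $\mathcal A$ containing $X$ that it reaches.

The hyperplanes containing $X$ are equally spaced, so $K(-\sigma)=sK(\sigma)$. Therefore
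$$\kappa(\sigma):=\ell(K(\sigma))-\ell(sK(\sigma))\qquad\text{satisfies}\qquad\kappa(-\sigma)=-\kappa(\sigma).$$

Let $F$ be a region of $\mathcal A/H$. For each wall $Y$ of $F$, let $\sigma(Y,F)$ be the side of $Y$ in $H$ that contains $F$. The region $R_F^+$ is simplicial, so its walls are $H$ and the $d-1$ hyperplanes $K(\sigma(Y,F))$. Also $R_F^-=sR_F^+$. Subtracting the wall sums of these two regions gives
$$\sum_{Y\text{ wall of }F}\kappa(\sigma(Y,F))=0. \tag{6}$$

Now fix $X$ and a side $\sigma$ of $X$, and sum (6) over all regions $F\subseteq\sigma$. A term with $Y\ne X$ cancels the corresponding term of the region adjacent to $F$ across $Y$, which also lies in $\sigma$. What remains is $\kappa(\sigma)$ times the number of regions $F\subseteq\sigma$ that have $X$ as a wall. This number is positive, so $\kappa(\sigma)=0$.

Finally, take the intersection of any two distinct hyperplanes of $\mathcal A$, and list the hyperplanes containing it in cyclic order as $H_i$, $i\in\mathbb Z/m$. Applying the above with $H=H_i$ gives $\ell(H_{i+1})=\ell(H_{i-1})$ for every $i$. Since $s_{H_i}H_j=H_{j+2(i-j)}$, the lemma follows. ∎

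*Proof of Theorem 4.* Let $\mathcal A$ be the essential arrangement of the hyperplanes orthogonal to the $g_i$. For both $Z$ and $Z_0$, the normal cones at the vertices are the chambers of $\mathcal A$, and the tangent cones are their polars [Zie, Section 7.3]. The exterior and interior solid angles are the solid angles of these two cones, respectively. This gives (4)⇒(1), (1)⇒(2) and (1)⇒(3).

If $\mathcal A$ is not Coxeter, Theorem 2(a) gives chambers with $s_HC\subsetneq C'$. Their polars are full-dimensional and satisfy $(C')^\circ\subsetneq s_H(C^\circ)$. So both (2) and (3) fail. Hence each of (2) and (3) implies that $\mathcal A$ is the set of mirrors of a finite reflection group $W$.

In that case $W$ preserves $\{\pm g_i/|g_i|\}$, and so it preserves $Z_0$. It is transitive on the chambers, and hence on the vertices of $Z_0$. No reflection of $W$ fixes a vertex, since it would then preserve the corresponding chamber. Thus $Z_0$ is a permutahedron, which proves (4).

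The edges of $Z$ at a vertex correspond to the walls of its normal cone, and the edge for the wall orthogonal to $g_i$ has length $2|g_i|$. Suppose that (1)–(4) hold and that the total edge length at a vertex is constant. Lemma 8, with weight $|g_i|$ on the hyperplane orthogonal to $g_i$, shows that $W$ preserves $\{\pm g_i\}$. The preceding paragraph then applies to $Z$ itself. The converse holds because a permutahedron is vertex-transitive. ∎

## 7. Stability and limits of the results

Theorem 1 implies that nearly equal volumes already force the combinatorial type.

**Corollary 9.** *For all $d$ and $n$ there is $\varepsilon>0$ with the following property. Suppose that the solid angles of any two regions of an arrangement of $n$ hyperplanes in $\mathbb R^d$ have ratio less than $1+\varepsilon$. Then its regions have the same set of sign vectors as those of some Coxeter arrangement, suitably labelled and oriented.*

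*Proof.* For unit vectors $u=(u_1,\dots,u_n)$ and $\tau\in\{\pm1\}^n$, put
$$f_\tau(u)=\omega\big(\{x:\tau_i\langle u_i,x\rangle>0\text{ for all }i\}\big).$$
This is continuous in $u$, by dominated convergence.

Suppose there is a sequence of counterexamples whose largest ratios tend to $1$. Pass to a subsequence along which the set $\Sigma$ of sign vectors is constant and the unit normals converge to some $u$. Then $f_\tau(u)=1/|\Sigma|$ for $\tau\in\Sigma$, and $f_\tau(u)=0$ otherwise.

All four sign patterns occur in $\Sigma$ on each pair of coordinates, so the limiting hyperplanes are distinct. They form an arrangement with sign vector set $\Sigma$ and equal solid angles. By Theorem 1 it is Coxeter, a contradiction. ∎

This argument gives no explicit value of $\varepsilon$, and I do not know whether $\varepsilon$ can be chosen independently of $n$.

The following examples show that the main hypotheses cannot simply be dropped.

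* **Fans.** The cones over the facets of a centred $3$-cube are congruent and form a complete fan that is not a Coxeter fan. So Theorem 1 does not extend to arbitrary fans.
* **Affine arrangements.** A grid of congruent non-rectangular parallelograms is not a reflection arrangement. See [EKR, Section 4] for this and other examples.
* **The condition $H\in\mathcal A$ in Theorem 2(b).** Let $\mathcal A$ consist of two perpendicular lines in the plane, and let $H$ be a generic line. Then $s_H\mathcal A\ne\mathcal A$, although all regions are congruent.
* **Monotonicity in Theorem 3.** Let $d=2k\ge4$. Take the product of two non-perpendicular lines in $\mathbb R^2$ with the coordinate arrangement in $\mathbb R^{2k-2}$. Each chamber $C$ is the product of an orthant and a planar cone of some solid angle $a$, so
$$\sum_iv_i(C)\,t^i=\Big(\tfrac12-a+\tfrac12t+at^2\Big)\Big(\frac{1+t}{2}\Big)^{2k-2}.$$
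The coefficient of $t^k$ does not depend on $a$, because $\binom{2k-2}{k}=\binom{2k-2}{k-2}$. Thus $v_k$ is constant on the chambers of this non-Coxeter arrangement.
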